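\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NC}{\operatorname{N}_1}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sP}{\mathcal{P}}

\title[Picard groups of log Fano manifolds]
{Picard groups of log Fano manifolds without the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
K.~Fujita proved that, for a log Fano manifold $(X,D)$ with $D\neq 0$, the map
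$\Pic(X)\to\Pic(D)$ is injective unless $X$ is a $\pr^1$-bundle with section $D$.
We give a short proof which runs no minimal model program. A line bundle in the kernel
defines an invertible function on a space of rational curves. This function must have
a pole at the boundary, and the curve which breaks off there is a fiber of the
$\pr^1$-bundle.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{log Fano manifold} $(X,D)$ consists of a smooth projective variety $X$ and a
reduced simple normal crossing divisor $D$ such that $-(K_X+D)$ is ample.
K.~Fujita \cite{Fuj} reduced the log versions of the Mukai conjecture to the ordinary
ones by comparing the Picard groups of $X$ and $D$. The purpose of this article is to
give a simpler proof of his main theorem, \cite[Theorem 3.8]{Fuj}.

\begin{thm}[= Theorem \ref{main}]\label{main_intro}
Let $(X,D)$ be a log Fano manifold of dimension $n$ with $D\neq 0$, and suppose that
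$\Pic(X)\to\Pic(D)$ is not injective. Then there is a $\pr^1$-bundle
$\pi\colon X\to Y$ having $D$ as a section. In this case $D\simeq Y$ is a Fano
manifold of dimension $n-1$, and $(X,D)$ has log Fano pseudoindex one.
\end{thm}

The consequence needed for the Mukai conjecture, \cite[Corollary 3.9 (1)]{Fuj}, comes
out of the same argument, with no induction on the dimension and no gluing of line
bundles on $D$.

\begin{corollary}[= Corollary \ref{component}]
If a log Fano manifold $(X,D)$ has log Fano pseudoindex at least two, then $\Pic(X)$
injects into the Picard group of each irreducible component of $D$.
\end{corollary}

The only earlier proof of Theorem \ref{main_intro} that we know is Fujita's, which
follows Casagrande \cite{Cas1,Cas2}. It starts from the theorem of \cite{BCHM} that $X$
is a Mori dream space, and runs a minimal model program for $-D$ and $K_X+D$ at once.
It then controls the singular intermediate models, using discrepancies and a lemma of
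Ishii, follows the span of the curves in $D$ through each flip and divisorial
contraction, and ends with T.~Fujita's criterion for projective bundles.

Our proof uses none of these steps, nor the cone and contraction theorems; the variety
$X$ is never modified. Besides standard facts on rational curves and one application of
Kawamata--Viehweg vanishing, we use only that $X$ is rationally connected. This theorem
of Zhang \cite{Zh} is older than \cite{BCHM} and does not depend on flips or finite
generation.

The idea is as follows. Let $L$ be a nontrivial line bundle which is trivial on $D$.
Fix a general point $x\in X$, and consider maps $f\colon\pr^1\to X$ with
$f(\infty)=x$, $f(0)\in D$ and $\deg f^*L>0$. Comparing the fibers of $f^*L$ at $0$
and $\infty$ gives a nonzero scalar $u(f)$, which tends to infinity when we rescale the
coordinate on $\pr^1$. Hence $u$ has a pole along a \emph{divisor} of degenerate maps.
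The pole forces a curve of nonzero $L$-degree to break off at $0$. Since this happens
in codimension one, that curve has degree one with respect to both $-(K_X+D)$ and $D$.
Its deformations are the fibers of $\pi$.

Several ingredients have antecedents. Our degenerate maps are based quasimaps. For flag
varieties, an invertible function on based maps whose divisor is the boundary is
studied by Braverman and Finkelberg \cite[\S 4]{BF}. Closest to our method is the
preprint \cite[\S\S 3.2--3.4]{OAI} on the generalized Mukai conjecture. It uses
essentially the same space of polynomials over a general point of a Fano manifold, and
bounds its boundary by counting only the main component and the attaching points; see
also Wu \cite[Lemma 2.4]{Wu}. The aim there is the positivity of a Gromov--Witten
invariant, and we do not rely on those results. Our Lemma \ref{count} is a logarithmic
count of a familiar kind, cf.\ Keel and McKernan \cite[\S 5]{KeMc}. What we add is the
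function $u$ attached to $L$, and its combination with this count to locate the
$\pr^1$-bundle.

\bigskip

\noindent\textbf{Notation and terminology.}
The ground field $\Bbbk$ is algebraically closed of characteristic zero. Varieties and
rational curves are irreducible. We write $\equiv$ for numerical equivalence, and
$\NC(X)$ for the real vector space of $1$-cycles modulo $\equiv$. The coordinate on
$\A^1=\pr^1\setminus\{\infty\}$ is $t$. For $f\colon\pr^1\to X$ and a divisor or line
bundle $G$ on $X$, we put $(G\cdot f):=\deg f^*G$. A nonconstant $f$ is \emph{free} if
$f^*T_X$ is globally generated, and then $f_*[\pr^1]\in\NC(X)$ is a \emph{free class}.
The deformations of a free curve cover a dense open subset of $X$.

\section{Log Fano manifolds and rational curves}

This section collects the known results that we use. From now on, $(X,D)$ is a log Fano
manifold of dimension $n$, and
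\[
H:=-(K_X+D).
\]
For a small rational number $\varepsilon>0$, the pair $(X,(1-\varepsilon)D)$ is klt and
$-(K_X+(1-\varepsilon)D)$ is ample.

\begin{definition}[{\cite[Definition 2.3]{Fuj}}]
The \emph{log Fano pseudoindex} of $(X,D)$ is the least $H$-degree of a rational curve
on $X$.
\end{definition}

\begin{lemma}\label{numtriv}
A numerically trivial line bundle $L$ on $X$ is trivial.
\end{lemma}

\begin{proof}
By Kawamata--Viehweg vanishing, $L$ and $\sO_X$ have no higher cohomology. Thus
$h^0(L)=\chi(L)=\chi(\sO_X)=1$, and a nonzero section of $L\equiv0$ vanishes nowhere.
\end{proof}

\begin{thm}[{\cite[Theorem 1]{Zh}}]
If $(Z,B)$ is a projective klt pair and $-(K_Z+B)$ is nef and big, then $Z$ is
rationally connected.
\end{thm}

This is stated over $\C$, and holds over $\Bbbk$ by the Lefschetz principle. Hence $X$
is rationally connected, and the next statement applies to it.

\begin{proposition}[{\cite[II.7]{Kol}, \cite{TZ}}]\label{free}
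On a smooth projective rationally connected variety, the free classes span $\NC$, and a
sum of two free classes is free.
\end{proposition}

Indeed, rational curves span $\NC$ \cite[Theorem 1.3]{TZ}. Any rational curve can be
smoothed to a free one after attaching suitable free curves
\cite[Proposition 2.4]{TZ}. Two free curves can be moved so as to meet, and their union
then smooths to a free curve \cite[II.7.6]{Kol}. The same deduction appears in
\cite[Lemma 3.3]{OAI} for Fano manifolds.

\begin{proposition}[{\cite[II.1, II.2]{Kol}}]\label{deform}
\leavevmode
\begin{enumerate}
\item The scheme of maps $\pr^1\to X$ sending $\infty$ to a given point has dimension
at least $(-K_X\cdot f)$ at each of its points $[f]$.
\item Let $C\subset X$ be a rational curve with $(H\cdot C)=1$, so that it cannot
degenerate to a reducible or nonreduced cycle. Let $V$ be a component of the normalized
space of rational curves on $X$ which has $C$ as a member. Then $V$ is a normal
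projective variety of dimension at least $(-K_X\cdot C)+n-3$, and is finite and
birational over its image in the Chow variety. The universal family
$\pi\colon U\to V$ is a $\pr^1$-bundle, and the evaluation $e\colon U\to X$ maps each
fiber birationally onto the corresponding member.
\end{enumerate}
\end{proposition}

\section{Degenerating rational curves}

We begin with a dimension count. Constant maps are allowed in it.

\begin{lemma}[cf.\ {\cite[\S 5]{KeMc}}]\label{count}
Fix an integer $m$, and let $x\in X\setminus D$ be general. Then, for all $h\leq m$ and
$k\geq1$, the pairs $(g,P)$ of a map $g\colon\pr^1\to X$ and a $k$-element set
$P\subset\A^1$ with
\[
g(\infty)=x,\qquad (H\cdot g)=h,\qquad P\supset g^{-1}(D)\cup\{0\}
\]
form a family of dimension at most $h+k-1$.
\end{lemma}

\begin{proof}
The maps $g$ with $(H\cdot g)\leq m$ and $g(\infty)\notin D$ form a scheme of finite
type. Divide it into finitely many smooth locally closed subvarieties $W$ such that,
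for the evaluation $\varphi\colon\pr^1\times W\to X$, the reduced preimage $\sP$ of $D$
is finite and \'etale over $W$. Let $j\geq0$ be the degree of $\sP\to W$, and $h$ the
$H$-degree of the maps in $W$. As $x$ is general, we need only consider those $W$ for
which $g\mapsto g(\infty)$ is dominant.

Take a general $g\in W$. Let $\sE\subset g^*T_X$ be the sum of the subsheaf
$g^*T_X(-\log D)$, which has rank $n$ and degree $h$, and the image of $d\varphi$ along
$\pr^1\times\{g\}$. Since $d\varphi$ maps $T_{\pr^1\times W}(-\log\sP)$ into
$\varphi^*T_X(-\log D)$, and $\sP$ is a smooth divisor meeting $\pr^1\times\{g\}$
transversally in $j$ points, we have $\deg\sE\leq h+j$. The subspace
$T_gW\subset H^0(g^*T_X)$ lies in $H^0(\sE)$, and it generates $\sE$ at $\infty$ by
generic smoothness. So $\sE$ is a sum of line bundles of nonnegative degree, and
\[
\dim W\leq h^0(\sE)=n+\deg\sE\leq n+h+j.
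\]

Thus the maps in $W$ with $g(\infty)=x$ depend on at most $h+j$ parameters, and the
pairs $(g,P)$ with $P\supset g^{-1}(D)$ on at most $(h+j)+(k-j)=h+k$. The translations
of $\A^1$ act freely on the set of all such pairs, and each orbit contains only
finitely many pairs with $0\in P$. This lowers the bound by one.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{key}
Let $D_1$ be an irreducible component of $D$, and let $L$ be a nontrivial line bundle
on $X$ with $L|_{D_1}\simeq\sO_{D_1}$. Then there is a rational curve $C$ meeting $D_1$
such that
\[
(H\cdot C)=1,\qquad (D\cdot C)\leq1,\qquad (L\cdot C)\neq0.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a space of maps.}
By Lemma \ref{numtriv} and Proposition \ref{free}, there are free classes $\beta_1$,
$\beta_2$ with $(L\cdot\beta_1)\neq0$ and $(D_1\cdot\beta_2)\neq0$. One of $\beta_1$,
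$\beta_2$, $\beta_1+\beta_2$ is a free class $\beta$ with both properties. Replacing
$L$ by its dual if necessary, we assume $l:=(L\cdot\beta)>0$. Embed $X\subset\pr^N$ by
a multiple $aH$, and put $m:=a(H\cdot\beta)$. Fix a general point $x\in X\setminus D$,
and choose coordinates with $x=(1:0:\dots:0)$.

Some curve of class $\beta$ passes through $x$, and it meets $D_1$. So we can take an
irreducible component $M$, with its reduced structure, of
\[
\{f\in\Hom(\pr^1,X)\mid f_*[\pr^1]=\beta,\ f(\infty)=x,\ f(0)\in D_1\}.
\]
The last condition is locally one equation, so Proposition \ref{deform} (1) gives
\begin{equation}\label{lower}
\dim M\geq(H\cdot\beta)+(D\cdot\beta)-1.
\end{equation}
Each $f\in M$ is given by a unique tuple $(f_0,\dots,f_N)$ of polynomials in $t$
without common root, where $f_0$ is monic of degree $m$ and $\deg f_i<m$ for $i>0$.
If common roots are allowed, such tuples form an affine space. Let $\overline M$ be the
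closure of $M$ in it, and let $Q$ be the normalization of $\overline M$.

\smallskip
\emph{Step 2: a function with a pole.}
Fix trivializations of $L$ on $D_1$ and at $x$. For $f\in M$, let $s$ be a nowhere
vanishing section of $f^*L$ over $\A^1$. It is unique up to a scalar, and $t^ls$ is
regular and nonzero at $\infty$. Using the two trivializations, define
\[
u(f):=\frac{s(0)}{(t^ls)(\infty)}\in\Bbbk^*.
\]
This is a regular function on $M$, because the pullback of $L$ to $\pr^1\times M$ is
isomorphic to $\sO(l)$ locally over $M$.

The connected group $\Bbbk^*$ acts on $M$ by $f^\lambda(t):=f(t/\lambda)$. Computing
with the section $s(t/\lambda)$, we find
\[
u(f^\lambda)=\lambda^{-l}u(f).
\]
On the other hand, the tuple $(\lambda^mf_i(t/\lambda))_i$ of $f^\lambda$ is polynomial
in $\lambda$. For a smooth point $f\in M$, the map $\lambda\mapsto f^\lambda$ therefore
extends to a morphism $\A^1\to Q$. Hence $u$ is not regular on $Q$. Since $Q$ is
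normal, $u$ has a pole along a prime divisor $\Delta\subset Q$.

Let $q\in\Delta$ be general. Write its tuple as $(bg_0,\dots,bg_N)$, where $b$ is the
monic greatest common divisor. The $g_i$ define a map $g\colon\pr^1\to X$ with
$g(\infty)=x$. Put
\[
P:=\{b=0\}\cup g^{-1}(D)\subset\A^1.
\]
Then $0\in P$, since either $b(0)=0$ or, by continuity, $g(0)\in D_1$. The pair $(g,P)$
determines $q$ up to finitely many choices. So Lemma \ref{count} gives
$\dim M-1=\dim\Delta\leq(H\cdot g)+\#P-1$, and by \eqref{lower} we get
\begin{equation}\label{upper}
(H\cdot\beta)-(H\cdot g)+(D\cdot\beta)\leq\#P+1.
\end{equation}

\smallskip
\emph{Step 3: a curve breaks off at $0$.}
Choose a smooth pointed curve $(T,o)\to(Q,q)$ such that $T\setminus\{o\}$ lies over
$M$. As $1/u$ is regular and zero at $q$, the function $u|_T$ has a pole at $o$. The
tuples define a rational map $\pr^1\times T\dashrightarrow X$, which is a morphism away
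from the points $(p,o)$ with $b(p)=0$. Blowing up repeatedly over these points, we
obtain a smooth surface $S$ and morphisms
\[
\pr^1\times T\xleftarrow{\ \mu\ }S\xrightarrow{\ \phi\ }X.
\]
The fiber of $S$ over $o$ is $F+\sum_{p\in P}F_p$. Here $F$ is the strict transform of
$\pr^1\times\{o\}$, so that $\phi|_F=g$, and $F_p$ is the part lying over $(p,o)$,
with its multiplicities (zero if $b(p)\neq0$). Put $R_p:=\phi_*F_p$. Let $\Sigma_0$ and
$\Sigma_\infty$ be the strict transforms of $\{0\}\times T$ and $\{\infty\}\times T$.
Then $\phi(\Sigma_0)\subset D_1$ and $\phi(\Sigma_\infty)=\{x\}$.

After shrinking $T$, the bundle $\phi^*L$ has a rational section $s$ with divisor
$l\Sigma_\infty+E$, where $E$ is $\mu$-exceptional. This section computes $u|_T$, and
$t^ls$ is regular and nowhere zero along $\Sigma_\infty$. Since $u|_T$ has a pole, the
support of $E$ must meet $\Sigma_0$. So the part $E_0$ of $E$ over $(0,o)$ is nonzero,
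and $(\phi^*L\cdot E_0)=(E_0^2)<0$ by negative definiteness. Hence $R_0$ has a
component $C$ with $(L\cdot C)\neq0$. It is a rational curve.

\smallskip
\emph{Step 4: the degrees of $C$.}
For any effective divisor $G$ on $X$ not containing $x$, we have
\begin{equation}\label{limit}
(\mu_*\phi^*G)|_{\pr^1\times\{o\}}=g^*G+\sum_{p\in P}(G\cdot R_p)\,[p],
\end{equation}
and the left side is an effective divisor of degree $(G\cdot\beta)$. To see the
equality, write $\mu^*\mu_*\phi^*G=\phi^*G+\sum G_p$ with $G_p$ exceptional over
$(p,o)$, and restrict to $F$. As $G_p$ has degree zero on the whole fiber, we have
$(G_p\cdot F)=-(G_p\cdot F_p)=(G\cdot R_p)$, which proves \eqref{limit}.

For $p\in P$, put
\[
h_p:=(H\cdot R_p),\qquad d_p:=\ord_p(g^*D)+(D\cdot R_p).
\]
Taking for $G$ the section of $X$ by the $0$-th coordinate hyperplane, we get
$ah_p=\ord_pb$, and so $\sum h_p=(H\cdot\beta)-(H\cdot g)$. Taking $G=D$, we get
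$d_p\geq0$ and $\sum d_p=(D\cdot\beta)$. Thus \eqref{upper} reads
\[
\sum_{p\in P}(h_p+d_p-1)\leq1.
\]
Every term is nonnegative: if $b(p)=0$ then $h_p\geq1$, and otherwise
$d_p=\ord_p(g^*D)\geq1$. Hence $h_0+d_0\leq2$. But $h_0\geq(H\cdot C)\geq1$, and
$d_0\geq1$ because $\mu_*\phi^*D$ contains $\{0\}\times T$. Therefore $h_0=d_0=1$.

It follows that $R_0=C$, $(H\cdot C)=1$ and $(D\cdot C)\leq d_0=1$. Finally,
$\mu^{-1}(0,o)$ is connected, so its image under $\phi$ is $C$. It meets $\Sigma_0$,
so $C$ meets $D_1$.
\end{proof}

Next we show that such a curve gives the bundle when $L$ is trivial on all of $D$.

\begin{lemma}\label{bundle}
Let $L$ be a line bundle on $X$ with $L|_D\simeq\sO_D$, and let $C$ be a rational curve
with $(H\cdot C)=(D\cdot C)=1$ and $(L\cdot C)\neq0$. Then $X$ is a $\pr^1$-bundle
having $D$ as a section.
\end{lemma}

\begin{proof}
Take $\pi\colon U\to V$ and $e\colon U\to X$ as in Proposition \ref{deform} (2). Since
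$(-K_X\cdot C)=2$, we have $\dim U\geq n$. No member of $V$ lies in $D$, because
$(L\cdot C)\neq0$. As $(D\cdot C)=1$, the divisor $e^*D$ is a section of $\pi$. It
remains to show that $e$ is an isomorphism.

We claim that an irreducible curve $\Gamma\subset U$ whose image lies in a member of
$V$ is a fiber of $\pi$. Suppose not. Pull $U\to V$ back to the normalization of
$\Gamma$. We get a ruled surface $S$ with a generically finite morphism
$\psi\colon S\to X$ and two sections, namely the tautological section $\Gamma'$ and
$\Sigma:=\psi^*D$. They differ numerically by a multiple of a fiber, and
$\psi_*\Gamma'$ is numerically a multiple of $C$. Hence $\psi_*\Sigma\equiv cC$ for
some $c$. Intersecting with $L$ gives $c=0$. Therefore
\[
(\psi^*H\cdot\Sigma)=0,\qquad(\Sigma^2)=(D\cdot\psi_*\Sigma)=0.
\]
Since $(\psi^*H)^2>0$ and $\Sigma\not\equiv0$, this contradicts the Hodge index
theorem. The claim follows.

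In particular $e$ contracts no curve, so it is finite and surjective. For a member $C'$
of $V$, the set $e^{-1}(C')$ has no isolated point, by going-down over the normal
variety $X$. By the claim it is a union of fibers of $\pi$, each mapping onto $C'$.
For general $C'$ there is only one such fiber, and it maps birationally onto $C'$.
Thus $e$ is birational, and it is an isomorphism by Zariski's main theorem.
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Let $(X,D)$ be a log Fano manifold of dimension $n$ with $D\neq 0$, and suppose that
$\Pic(X)\to\Pic(D)$ is not injective. Then there is a $\pr^1$-bundle
$\pi\colon X\to Y$ having $D$ as a section. In this case $D\simeq Y$ is a Fano
manifold of dimension $n-1$, and $(X,D)$ has log Fano pseudoindex one.
\end{thm}

\begin{proof}
Apply Proposition \ref{key} to a nontrivial element $L$ of the kernel and any component
of $D$. The resulting curve $C$ meets $D$, and is not contained in $D$ since
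$(L\cdot C)\neq0$. So $(D\cdot C)=1$, and Lemma \ref{bundle} gives $\pi$. Then
$D\simeq Y$ is irreducible, hence smooth, and $-K_D=H|_D$ is ample. The pseudoindex is
one because $(H\cdot C)=1$.
\end{proof}

\begin{corollary}\label{component}
If $(X,D)$ has log Fano pseudoindex at least two, then $\Pic(X)\to\Pic(D_1)$ is
injective for each irreducible component $D_1$ of $D$.
\end{corollary}

\begin{proof}
Otherwise Proposition \ref{key} gives a rational curve of $H$-degree one.
\end{proof}

\end{document}
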